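\documentclass[twocolumn,aps,pra]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\dket}[1]{|#1\rangle\!\rangle}
\newcommand{\Tr}{{\rm Tr}\,}
\begin{document}
\title{Coherently controlled quantum non-demolition measurement saturates
fidelity trade-off for any number of copies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A measurement on $N$ copies of an unknown pure state provides an estimate of
the state at the cost of disturbing the copies. We find the optimal trade-off
between the estimation fidelity and the output fidelity for any $N$, any
dimension $d$ and any number $M$ of outputs, whether the outputs are tested
singly or jointly, and we show that the optimal measurement operators are
unique. This proves conjectures of Banaszek and Devetak and of Mi\v{s}ta and
Fiur\'a\v{s}ek. For $M=N$ and single-copy fidelities we also derive a closed
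formula which gives the minimal disturbance within a factor of two for all
$N$ and $d$ and becomes exact for large $d$ or accurate estimates. Finally, we
show that quantum non-demolition (QND) measurement in a randomly chosen basis,
which is optimal for one copy, is not optimal for two or more. The trade-off
is saturated deterministically by a finite sequence of QND couplings whose
basis is selected by a quantum register.
\end{abstract}

\maketitle

An unknown quantum state cannot be examined without being changed. How large
the change must be depends on how much is to be learned and on how many copies
of the state are available. A single copy is strongly damaged by any
informative measurement, whereas a large ensemble behaves almost classically
and can be characterized accurately at little cost to each of its members. The
passage between these limits determines what an eavesdropper can gain from a
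multiparticle signal and how well an ensemble can be calibrated before it is
used. A natural tool for such tasks is the {\em quantum non-demolition} (QND)
measurement \cite{Braginsky}, which reads out a chosen observable and leaves
its eigenstates intact. This article is concerned with (1) the exact cost of
estimating a state from several copies and (2) the extent to which QND
measurement can attain it.

Let Alice send $N\geq1$ systems with $d\geq2$ levels (qu$d$its), all in the
same unknown pure state $\ket{\psi}$. Their state
$\ket{\psi^N}=\ket{\psi}^{\otimes N}$ lies in the symmetric subspace
${\cal S}_N$ of dimension $D=\binom{N+d-1}{N}$. Eve applies an operation with
Kraus operators $A_r$, $\sum_rA_r^\dag A_r=\openone$, which map ${\cal S}_N$
into the full space of $M\geq1$ qu$d$its. She guesses a state $\ket{\phi_r}$
and passes the $M$ qu$d$its to Bob. Several $r$ may share a guess, and sums
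over $r$ may be integrals. Bob tests whether $k$ randomly chosen qu$d$its,
$1\leq k\leq M$, are all in the state $\ket{\psi}$. If $\Pi_k(\psi)$ is the
projector of this test averaged over the choice, the output fidelity and the
estimation fidelity are
\begin{align}
F&=\sum_r\int d\psi\,\bra{\psi^N}A_r^\dag\Pi_k(\psi)A_r\ket{\psi^N},
\label{Fdef}\\
G&=\sum_r\int d\psi\,\|A_r\ket{\psi^N}\|^2\,
g\big(|\langle\phi_r|\psi\rangle|^2\big).\label{Gdef}
\end{align}
Here $d\psi$ is the normalized invariant measure and the score $g\geq0$ is any
continuous, strictly increasing function. We call $M=N$, $k=1$, $g(z)=z$ the
{\em standard case}. In this case a blind guess gives $G=1/d$ and the best
estimate gives $G_{\rm max}=(N+1)/(N+d)$ \cite{Massar,Bruss}.

The trade-off for one copy was found by Banaszek \cite{Banaszek}. Mi\v{s}ta
and Filip \cite{MistaFilip} saturated it by a QND measurement in a random
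basis, programmed by the state of an ancilla, and asked whether the same
method is optimal for many copies. For several copies only partial results are
available. Banaszek and Devetak \cite{Devetak} reduced the standard case for
qubits to a family of tridiagonal eigenvalue problems and conjectured from
numerical evidence that one of them always suffices. Mi\v{s}ta and
Fiur\'a\v{s}ek \cite{MistaFiurasek} solved the case $M=1$ for qubits and
conjectured a formula for $d>2$. Sacchi \cite{Sacchi} treated $d=2$, $k=M=N$,
$g(z)=z^N$, with the form of the optimal operator checked numerically, and
recently also antiparallel spins \cite{Sacchi26}. Related work on gentle
measurements \cite{Aaronson} limits the worst-case disturbance instead of the
mean one, and estimation rates are known there when the copies are measured
separately \cite{Butucea}.

In this article we determine the trade-off for all $d$, $N$, $M$, $k$ and $g$
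and characterize the operations that saturate it. Next, for the standard case,
we derive a closed inequality together with an estimate of its accuracy and
obtain the number of copies needed for prescribed fidelities. We then answer
the question of Ref.~\cite{MistaFilip} in the negative for every $N\geq2$ and
show how the QND scheme can be modified to become optimal again. We end with
some consequences and open problems.

Our measurement is specified by a real unit vector $x=(x_0,\ldots,x_\ell)$,
where $\ell=\min(N,M)$. Take a basis $\ket{0},\ldots,\ket{d-1}$ and the
corresponding occupation-number states. Exactly $\nu_j=\binom{j+d-2}{j}$ of
these states of ${\cal S}_N$ have $j$ qu$d$its outside the level $\ket0$. Let
$T_j$ map each of them, $\ket{N-j,n_1,\ldots,n_{d-1}}$, to
$\ket{M-j,n_1,\ldots,n_{d-1}}\in{\cal S}_M$ and annihilate all the others. Put
$u_j=x_j/\sqrt{\nu_j}$ and
\begin{equation}\label{A}
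X=\sum_{j=0}^{\ell}u_jT_j,\qquad
A_\phi=\sqrt{D}\,U^{\otimes M}XU^{\dag\otimes N},
\end{equation}
where $U\ket0=\ket\phi$. The choice of the unitary $U$ affects only the phase
of $A_\phi$. Since $\Tr X^\dag X=1$, Schur's lemma gives
$\int d\phi\,A_\phi^\dag A_\phi=\openone$, so that (\ref{A}) is a
deterministic operation with the guess $\ket\phi$. For $M=N$ it reads
$A_\phi=\sqrt D\sum_ju_jE_j(\phi)$, where $E_j(\phi)$ projects on the states
with exactly $j$ qu$d$its orthogonal to $\ket\phi$. We shall see that its
fidelities are
\begin{equation}\label{FG}
F(x)=\sum_{s=0}^{k}c_s\|K_-^sx\|^2,\qquad
G(x)=\sum_{j=0}^{\ell}\gamma_jx_j^2,
\end{equation}
where
\begin{align}
c_s&=\binom{k}{s}^{2}\frac{(k-s)!\,(M-s)!\,(N+d-1)!}{M!\,(N+d+k-1)!},
\label{c}\\
(K_-x)_j&=\sqrt{(N-j)(M-j)}\,x_j\nonumber\\
&\quad+\sqrt{(j+1)(j+d-1)}\,x_{j+1}\label{K}
\end{align}
for $j=0,\ldots,\ell-1$. In each further application of $K_-$ the numbers $N$,
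$M$ and $\ell$ are lowered by one, and $K_-^sx=0$ for $s>\ell$. The number
$\gamma_j$ is the mean of $g(z)$ over the probability density proportional to
$z^{N-j}(1-z)^{j+d-2}$ on $[0,1]$. It decreases strictly with $j$, because the
ratio of consecutive densities is strictly monotone. For $g(z)=z$ it equals
$(N+1-j)/(N+d)$.

Our main result is that for every $\mu>0$ all quantum operations satisfy
\begin{equation}\label{main}
F+\mu G\leq\lambda(\mu)\equiv\max_{\|x\|=1}\,[F(x)+\mu G(x)].
\end{equation}
The maximum is reached at a vector $x(\mu)$ with positive entries, which is
unique up to sign. Equality holds if and only if each $A_r$ is a multiple of
the operator $A_{\phi_r}$ built from $x(\mu)$ (almost everywhere, for
continuous outcomes). Thus the whole problem reduces to the largest eigenvalue
of one explicit matrix of size $\ell+1$.

The proof has four steps. It uses the Perron--Frobenius theorem \cite{Horn}:
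an irreducible matrix with nonnegative entries has a simple largest eigenvalue
with positive left and right eigenvectors, and if its diagonal is positive,
its powers applied to a positive vector converge in direction to the right
eigenvector.

In the first step we pass to a single Kraus operator, as in
Refs.~\cite{Devetak,MistaFiurasek}. Choose $U_r$ with $U_r\ket0=\ket{\phi_r}$
and write $U_r^{\dag\otimes M}A_rU_r^{\otimes N}=\sqrt{Dw_r}\,X_r$, where
$\Tr X_r^\dag X_r=1$. Completeness implies $\sum_rw_r=1$. Represent $X_r$ by
the unit vector $\dket{X_r}=\sum_{\bf n}\ket{\bf n}\otimes X_r\ket{\bf n}$,
the sum running over the occupation-number states of ${\cal S}_N$. By the
invariance of $d\psi$, the fidelities $F$ and $G$ are the averages, with
weights $w_r$, of the expectation values in $\dket{X_r}$ of
\begin{align}
R_F&=D\int d\psi\,\ket{\bar\psi^N}\bra{\bar\psi^N}\otimes\Pi_k(\psi),
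\label{RF}\\
R_G&=D\int d\psi\,g(|\psi_0|^2)\ket{\bar\psi^N}\bra{\bar\psi^N}
\otimes\openone,\label{RG}
\end{align}
where $\psi_i=\langle i|\psi\rangle$ and the bar denotes complex conjugation.
Hence $F+\mu G$ is at most the largest eigenvalue of $H=R_F+\mu R_G$, with
equality precisely when all $\dket{X_r}$ are corresponding eigenvectors.
Integration over the phases of the $\psi_i$ shows that $R_G$ is diagonal in
$\ket{\bf n}$. The remaining integral gives the entry $\gamma_j$ with
$j=N-n_0$.

In the second step we restrict the output to ${\cal S}_M$. Use the basis
$\ket{\bf n}\ket{i_1\ldots i_M}$. The integral of a monomial in the $\psi_i$
and $\bar\psi_i$ is positive if every $\psi_i$ has the same exponent as
$\bar\psi_i$, and zero otherwise. All entries of $H$ are therefore
nonnegative. (Positivity of this kind has also been exploited in asymmetric
cloning \cite{Kay}.) If $v$ is an eigenvector for the largest eigenvalue, so
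is the vector $|v|$ formed by the moduli of its entries. As $H$ commutes with
permutations of the outputs, so is the symmetrization of $|v|$, which cannot
vanish. The largest eigenvalue is thus attained in
${\cal S}_N\otimes{\cal S}_M$.

On this space we introduce bosonic annihilation operators $a_i$ for the input
and $b_i$ for the output, and we put $K_-=\sum_{i=0}^{d-1}a_ib_i$ and
$K_+=K_-^\dag$. Then $\Pi_k(\psi)=b_\psi^{\dag k}b_\psi^k(M-k)!/M!$ with
$b_\psi=\sum_i\bar\psi_ib_i$. From
$a_i\ket{\bar\psi^{N+1}}=\sqrt{N+1}\,\bar\psi_i\ket{\bar\psi^N}$ and the
resolution of unity on ${\cal S}_{N+k}$ we get
\begin{multline}
D\int d\psi\,\bar\psi_{l_1}\cdots\bar\psi_{l_k}\psi_{i_1}\cdots\psi_{i_k}
\ket{\bar\psi^N}\bra{\bar\psi^N}\\
=\frac{(N+d-1)!}{(N+d+k-1)!}\,a_{l_1}\cdots a_{l_k}
a_{i_1}^\dag\cdots a_{i_k}^\dag.
\end{multline}
We insert this into Eq.~(\ref{RF}) and bring the $a$'s to normal order. There
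are $\binom ks^2(k-s)!$ terms with $k-s$ contractions. In each of them the
contracted indices count output particles and produce the factor
$(M-s)!/(M-k)!$, while the other indices produce $K_+^sK_-^s$. Consequently,
\begin{equation}\label{RK}
R_F=\sum_{s=0}^kc_sK_+^sK_-^s.
\end{equation}

In the third step we split $H$ into blocks by the standard $su(1,1)$
decomposition. Let $\Lambda_+=\sum_{i\geq1}a_i^\dag b_i^\dag$ and
$\Lambda_-=\Lambda_+^\dag$, so that
$[\Lambda_-,\Lambda_+]=\sum_{i\geq1}(a_i^\dag a_i+b_i^\dag b_i)+d-1$. The
kernel of $\Lambda_-$ is the orthogonal complement of the range of
$\Lambda_+$. By induction on the particle number, the Fock space of the modes
$i\geq1$ is an orthogonal sum of ladders $\{\Lambda_+^m\ket h\}_{m\geq0}$,
where $\Lambda_-\ket h=0$ and $\ket h$ contains $p$ input and $q$ output
particles. The commutator yields
$\Lambda_-\Lambda_+^m\ket h=m(m+p+q+d-2)\Lambda_+^{m-1}\ket h$. Filling the
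modes $i=0$ with the remaining particles, we obtain the vectors
\begin{equation}\label{basis}
\ket{e_m}=\frac{(a_0^\dag)^{N-p-m}(b_0^\dag)^{M-q-m}\Lambda_+^m}
{(N-p-m)!\,m!}\ket h
\end{equation}
with $0\leq m\leq\min(N-p,M-q)$. They span a block of $H$, which we label
$(p,q)$, and $R_G\ket{e_m}=\gamma_{m+p}\ket{e_m}$. The operators $K_\pm$
connect the particle numbers $(N,M)$ and $(N-1,M-1)$. They act on the
coefficients of a vector $\sum_mf_m\ket{e_m}$ as
\begin{align}
(K_-f)_m&=(M-q-m)f_m\nonumber\\
&\quad+(m+p+q+d-1)f_{m+1},\label{down}\\
(K_+f)_m&=(N-p-m)f_m+mf_{m-1},\label{up}
\end{align}
where every sequence is set to zero outside its own range of $m$. The same
formulas with lowered $N$ and $M$ hold for the inner factors in
Eq.~(\ref{RK}). All coefficients are nonnegative. Each block has a positive
diagonal since $c_0>0$, and it is irreducible since $c_1>0$.

The block $(0,0)$ occurs once, with $\ket h$ the vacuum. There
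$\ket{e_j}=\sqrt{(M-j)!/(N-j)!}\,\dket{T_j}$, and in the orthonormal basis
$\dket{T_j}/\sqrt{\nu_j}$ the operator $K_-$ takes the form (\ref{K}). This
proves Eq.~(\ref{FG}) and shows that the largest eigenvalue of this block is
$\lambda(\mu)$, with a unique positive eigenvector $x(\mu)$.

In the fourth step we show that all other blocks have smaller eigenvalues,
which is the point left to numerics in the earlier works. Up to constant
factors, Eqs.~(\ref{down}) and (\ref{up}) describe random walks, and we
compare them in the manner of stochastically monotone Markov chains
\cite{Daley}. Let $H_{pq}$ be the block $(p,q)$ with $\gamma_{m+p}$ replaced
by $\gamma_m$, and let $\lambda_{pq}$ be its largest eigenvalue. Call a
sequence {\em monotone} if it is nonnegative and nonincreasing. By
Eq.~(\ref{down}), $(K_-f)_m$ is $M+p+d-1$ times a weighted mean of $f_m$ and
$f_{m+1}$. By Eq.~(\ref{up}), $(K_+f)_m$ is $N-p$ times a weighted mean of
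$f_{m-1}$ and $f_m$. Both operators therefore preserve monotone sequences, and
so does multiplication by $\gamma_m$. Iterating $H_{p0}$ on a constant
sequence, we find that its positive eigenvector $f$ is monotone.

Now raise the second label from $0$ to $q$. On a monotone sequence $f'$ this
changes the right-hand side of Eq.~(\ref{down}) by $-q(f'_m-f'_{m+1})\leq0$.
It does not change Eq.~(\ref{up}), and it can only shorten the ranges. Since
the coefficients are nonnegative, these inequalities can be applied to one
factor of $K_+^sK_-^s$ after another, which gives
\begin{equation}\label{compare}
(H_{pq}f)_m\leq(H_{p0}f)_m=\lambda_{p0}f_m
\end{equation}
on the range of the block $(p,q)$. Multiplying by the positive left
eigenvector of $H_{pq}$, we obtain $\lambda_{pq}\leq\lambda_{p0}$. The
exchange of the $a$'s with the $b$'s interchanges $(N,p)$ with $(M,q)$ and
preserves $K_\pm$ and the index $m$. The argument used only that the $c_s$ are
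nonnegative and that the diagonal term is monotone in $m$, so after this
exchange it gives $\lambda_{p0}\leq\lambda_{00}=\lambda(\mu)$. Finally,
$\gamma_{m+p}\leq\gamma_m$, and the inequality (\ref{main}) follows.

It remains to prove uniqueness. For $p>0$ we have $\gamma_{m+p}<\gamma_m$, so
these blocks stay strictly below $\lambda(\mu)$. For $p=0$, the equation
$\lambda(\mu)f_m=(R_Ff)_m+\mu\gamma_mf_m$ expresses the eigenvector of
$H_{00}$ as the sum of a monotone and a strictly decreasing sequence. Thus $f$
decreases strictly. For $q>0$ the term $s=1$ then makes the inequality
(\ref{compare}) strict at $m=0$, whence $\lambda_{0q}<\lambda(\mu)$. The only
optimal vector in ${\cal S}_N\otimes{\cal S}_M$ is therefore $\dket X$. By the
second step, any optimal vector $v$ of the full space is supported on the
support of $\dket X$. This support consists of the states
$\ket{\bf n}\ket{i_1\ldots i_M}$ in which each letter $i\geq1$ occurs $n_i$
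times. The entry of $H$ which turns one such letter into $0$, and changes
${\bf n}$ accordingly, is positive. Hence $H$ is irreducible on the support,
and $v$ is a multiple of $\dket X$. This completes the proof.

Because the eigenvalue is simple, $x(\mu)$ is continuous. As $\mu$ runs from
$0$ to $\infty$, the point $(G,F)$ traces the entire trade-off curve, from the
largest output fidelity to the largest estimation fidelity $\gamma_0$. In the
standard case the matrix is tridiagonal, and for $d=2$ we have proved the
conjecture of Ref.~\cite{Devetak} that a single eigenvalue problem suffices.
The case $d=2$, $k=M=N$, $g(z)=z^N$ establishes the form of the operator found
in Ref.~\cite{Sacchi}. For $M=1$ and $g(z)=z$, Eq.~(\ref{FG}) gives
$(N+d)F=1+(\sqrt Nx_0+\sqrt{d-1}\,x_1)^2$ and $(N+d)G=N+x_0^2$. The optimal
curve is then
\begin{multline}\label{M1}
\sqrt{F-\frac1{N+d}}=\sqrt{N\Big(G-\frac N{N+d}\Big)}\\
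+\sqrt{(d-1)(G_{\rm max}-G)},
\end{multline}
as conjectured in Ref.~\cite{MistaFiurasek}. For $N=1$ this is the bound of
Ref.~\cite{Banaszek}.

From now on we consider the standard case, for which we can describe the curve
without diagonalizing any matrix. Let $F_{\rm opt}$ be the largest output
fidelity at a given $G$, where $1/d<G<G_{\rm max}$. Define $G'=G+(dG-1)/N$ and
\begin{equation}\label{Phi}
\Phi=\left[\sqrt{G'(1-G)}-\sqrt{G(1-G')}\right]^2.
\end{equation}
We show that for all $N$ and $d$
\begin{gather}
\Phi\leq1-F_{\rm opt}\leq(1+\kappa)\Phi,\label{closed}\\
\kappa=\min\left\{\sqrt{\frac3{2d-1}},\ \frac{1-G}{dG-1}\right\}.
\label{kappa}
\end{gather}
Thus $\kappa\leq1$ always, and $\kappa\to0$ if $d\to\infty$ or $G\to1$.

To derive the lower bound, regard $x_j^2$ as the probability of a random
integer $j$ with mean $J$ and variance $V$. Eq.~(\ref{FG}) gives
$J=N+1-(N+d)G$. Expanding the squares, one checks that it also gives
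\begin{multline}\label{square}
N(N+d)[1-F(x)]\\
=\sum_{j=0}^{N-1}(N-j)\left(\sqrt{j+d-1}\,x_j-\sqrt{j+1}\,x_{j+1}\right)^2.
\end{multline}
Introduce $P(j)=(N-j)(j+d-1)$ and $Q(j)=j(N+1-j)$, whose means are
$\bar P=P(J)-V$ and $\bar Q=Q(J)-V$. The triangle inequality applied to
Eq.~(\ref{square}) yields
\begin{equation}\label{triangle}
\sqrt{N(N+d)[1-F(x)]}\geq\sqrt{\bar P}-\sqrt{\bar Q}.
\end{equation}
The difference $\bar P-\bar Q=(N+d)(dG-1)$ is positive and independent of $V$,
so the right-hand side can only decrease if $V$ is replaced by zero. Since
$P(J)=N(N+d)G'(1-G)$ and $Q(J)=N(N+d)G(1-G')$, we arrive at $1-F(x)\geq\Phi$.
By (\ref{main}) this holds for every operation.

For the upper bound take $x_j\propto\sqrt{\nu_jt^j}$ with $0<t<1$. The
corresponding $A_\phi$ is proportional to
$[\sqrt t\,\openone+(1-\sqrt t)\ket\phi\bra\phi]^{\otimes N}$, the tensor
power of the single-copy operator of Ref.~\cite{MistaFilip}. By continuity,
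$G$ takes all values between $1/d$ and $G_{\rm max}$. Now
$\sqrt{j+1}\,x_{j+1}=\sqrt{t(j+d-1)}\,x_j$, so (\ref{triangle}) is an equality
and $\bar Q=t\bar P$. Therefore
\begin{equation}\label{ratio}
\frac{1-F}{\Phi}=\left[\frac{\sqrt{\bar P+V}+\sqrt{\bar Q+V}}
{\sqrt{\bar P}+\sqrt{\bar Q}}\right]^2\leq1+\frac V{\sqrt{\bar P\bar Q}},
\end{equation}
where we used the Cauchy--Schwarz inequality in the form
$(\sqrt a+\sqrt b)^2\leq(c+c')(a/c+b/c')$ with $c=\sqrt{\bar P}$ and
$c'=\sqrt{\bar Q}$.

To estimate $V$, draw $j$ and $j'$ independently and put $y=(j+j')/2$. Given
$y$, the variable $j$ has weights $\nu_j\nu_{2y-j}$ on the interval
$|j-y|\leq h=\min(y,N-y)$. These weights are symmetric about $y$ and do not
increase away from it, because $\nu_{j+1}/\nu_j$ is nonincreasing. The
conditional variance $\sigma^2(y)$ is thus at most that of the uniform
distribution on the interval. It is also at most that of the untruncated
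weights on $0\leq j\leq2y$, which form the beta-binomial distribution with
both parameters equal to $d-1$. Hence
\begin{equation}\label{sigma}
\sigma^2(y)\leq\frac{h(h+1)}3,\qquad
\sigma^2(y)\leq\frac{y(y+d-1)}{2d-1}.
\end{equation}
Both the mean of $\sigma^2(y)$ and the variance of $y$ equal $V/2$, so that
$P(y)$ and $Q(y)$ have the means $\bar P+V/2$ and $\bar Q+V/2$. As
$h(h+1)\leq Q(y)$, the average of the first inequality gives
$V\leq\bar Q\leq\bar P$. As $h\leq N-y$, the product of the two inequalities
gives $\sigma^4(y)\leq P(y)Q(y)/(6d-3)$. Averaging its square root with the
help of the Cauchy--Schwarz inequality, we get
\begin{equation}
\frac V2\leq\sqrt{\frac{(\bar P+V/2)(\bar Q+V/2)}{6d-3}}
\leq\frac32\sqrt{\frac{\bar P\bar Q}{6d-3}},
\end{equation}
which is the first bound in Eq.~(\ref{kappa}). The average of the second
inequality (\ref{sigma}) gives $(d-1)V\leq J(J+d-1)$, that is,
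$V/Q(J)\leq(1-G)/[(d-1)G]$. Then
$V/\sqrt{\bar P\bar Q}\leq V/\bar Q\leq(1-G)/(dG-1)$, and (\ref{closed}) is
proved.

The inequality (\ref{closed}) tells us how many copies are needed for
prescribed fidelities $F=\cos^2\alpha$ and $G=\cos^2\beta>1/d$, where
$0<\alpha\leq\beta<\pi/2$. Writing $G'=\cos^2\beta'$, we have
$\Phi=\sin^2(\beta-\beta')$. The condition $\Phi\leq1-F$ then means
$G'\leq\cos^2(\beta-\alpha)$, or
\begin{equation}\label{copies}
N\geq\frac{dG-1}{\sin\alpha\,\sin(2\beta-\alpha)}.
\end{equation}
This is necessary, and it becomes sufficient if $\sin^2\alpha$ is replaced by
$(1-F)/(1+\kappa)$. For small errors $\epsilon=1-G$ and
$\eta=1-F\leq\epsilon$ we have $\kappa=O(\epsilon)$, and the least number of
copies is
\begin{equation}\label{Nmin}
N_{\rm min}=[1+O(\epsilon)]\,\frac{d-1}{2\sqrt{\epsilon\eta}-\eta},
\end{equation}
uniformly in $d$ and $\eta$. For comparison, suppose that Eve measures a part
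of the ensemble optimally and replaces it with copies of her guess. She has to
sacrifice about $(d-1)/\epsilon$ copies and so needs $N\approx(d-1)/\eta$. The
optimal measurement improves the dependence on $\eta$ quadratically.

Let us turn to the relation with QND measurement. It is convenient to write
$u(n)=u_{N-n}$, where $n$ is an eigenvalue of the number $\hat n_\phi$ of
qu$d$its in the state $\ket\phi$. Then $A_\phi=\sqrt D\,u(\hat n_\phi)$, so
each optimal Kraus operator preserves the observable $\hat n_\phi$ named by
its own outcome. For $M=N$ the $u_j$ coincide with the coefficients $f_j$ of
the block $(0,0)$, and therefore $u(n)$ is positive and strictly increasing.
Moreover, Eqs.~(\ref{down}) and (\ref{up}) give for $B_l(n)=\binom nl$,
$0\leq l\leq N$,
\begin{align}
K_+K_-B_l&=(N-l)(N+d-1+l)B_l\nonumber\\
&\quad+l(N+1-l)B_{l-1},\\
(N+d)R_GB_l&=(l+1)(B_l+B_{l+1}),
\end{align}
where $B_{N+1}$ vanishes on $0\leq n\leq N$. Iterating $H$ on $B_0$, we see
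that $u$ is a combination of the $B_l$ with nonnegative coefficients. The
operator $B_l(\hat n_\phi)$ is the sum, over all groups of $l$ copies, of the
projectors of the group on $\ket\phi^{\otimes l}$. The optimal $A_\phi$ is
thus a coherent superposition of projections of $0,1,\ldots,N$ copies, which
extends the two-term operator of Ref.~\cite{MistaFilip}. In particular, $u$ is
convex, and being positive and strictly increasing it has a strictly convex
square.

Consider now an arbitrary QND measurement in a random basis. By this we mean
that a classical random number selects a setting, and that for each setting
all Kraus operators are diagonal in one basis of the $N$ qu$d$its. The basis
may be entangled and the ancilla is unrestricted. We claim that for $N\geq2$
such a measurement reaches no point of the optimal curve with
$1/d<G<G_{\rm max}$.

Indeed, such a point belongs to some $0<\mu<\infty$, and at least one setting
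would have to saturate (\ref{main}). By uniqueness, its Kraus operators act on
${\cal S}_N$ as multiples of $u(\hat n_{\phi_r})$. They commute and $u$ is
injective, so the $\hat n_{\phi_r}$ commute on ${\cal S}_N$. Taking
expectation values of the commutators in the states $\ket{\psi^N}$, we find
that the projectors $\ket{\phi_r}\bra{\phi_r}$ commute. All guesses thus
belong to one orthonormal basis. Completeness now requires weights $w_i\geq0$
such that
\begin{equation}
\sum_{i=0}^{d-1}w_i\,u(n_i)^2=1
\end{equation}
for all occupation numbers $n_i$ of this basis. Placing all $N$ qu$d$its in a
single level shows that the $w_i$ are equal. The occupations $(N,0,\ldots)$
and $(N-1,1,0,\ldots)$ then give
\begin{equation}
u(N)^2-u(N-1)^2=u(1)^2-u(0)^2.
\end{equation}
This is an identity for $N=1$, but for $N\geq2$ it contradicts the strict
convexity of $u^2$.

Optimality is recovered if the random number is replaced by a quantum register
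$R$. Choose finitely many states $\ket{\phi_r}$ and probabilities $w_r$ with
$\sum_rw_r\ket{\phi_r^N}\bra{\phi_r^N}=\int d\phi\,\ket{\phi^N}\bra{\phi^N}$.
Such a set exists by Carath\'eodory's theorem and is familiar from optimal
estimation \cite{Derka,Hayashi}. Any function of $\hat n_\phi$ is a
combination of the $B_l(\hat n_\phi)$ and hence depends linearly on the
reduced states of $\ket{\phi^N}$. Its average over $r$ thus equals its average
over $\phi$. It follows that the operators $\sqrt{w_r}A_{\phi_r}$ form a
deterministic operation, and by the first step above it has the fidelities
(\ref{FG}).

To realize it, we take a meter with levels $\ket0,\ldots,\ket N$ and one idle
level $\ket\perp$. When the register is in the state $\ket r$, each copy adds
one to the meter, modulo $N+1$, if it is orthogonal to $\ket{\phi_r}$. These
$N$ gates of controlled-NOT type make up the coupling
\begin{equation}\label{C}
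C=\sum_{r,j}E_j(\phi_r)\otimes\ket r\bra r\otimes\Sigma^j,
\end{equation}
where $\Sigma$ is the cyclic shift of the meter and
$\Sigma\ket\perp=\ket\perp$. For each $r$ this is a QND coupling of
$\hat n_{\phi_r}$. The ancillas are prepared in the program state
\begin{equation}\label{program}
\ket\Omega=\sum_r\sqrt{w_r}\ket r\otimes
\Big(\xi\sum_{j=0}^Nu_j\ket{-j}+\xi'\ket\perp\Big),
\end{equation}
where $\xi'$ ensures normalization. Any $0<\xi\leq1$ is admissible, because
$\sum_ju_j^2\leq\sum_j\nu_ju_j^2=1$. For an input $\ket\chi\in{\cal S}_N$ we
obtain
\begin{align}
C\ket\chi\ket\Omega&=\sin\theta\ket Y+\cos\theta\ket{Y'},\\
\ket Y&=\sum_r\sqrt{w_r}A_{\phi_r}\ket\chi\ket r\ket0,
\end{align}
where $\sin\theta=\xi/\sqrt D$ and the meter in the unit vector $\ket{Y'}$ is
orthogonal to $\ket0$.

The angle $\theta$ does not depend on the input. We can therefore remove
$\ket{Y'}$ by oblivious amplitude amplification \cite{Berry}, a technique
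already applied to other measurements in Ref.~\cite{Gilyen}. Let $Z_0$ reverse
the sign of the meter state $\ket0$ and let
$Z_\Omega=2\ket\Omega\bra\Omega-\openone$. Both act only on the ancillas.
Completeness of the operators $\sqrt{w_r}A_{\phi_r}$ gives
$\bra\Omega C^\dag\ket Y=\sin\theta\ket\chi$ and hence
$\bra\Omega C^\dag\ket{Y'}=\cos\theta\ket\chi$. Thus $CZ_\Omega C^\dag$ acts in
the plane of $\ket Y$ and $\ket{Y'}$ as the reflection about
$C\ket\chi\ket\Omega$, and $CZ_\Omega C^\dag Z_0$ is a rotation by $2\theta$.
Take the least integer $m$ with $\sin[\pi/(4m+2)]\leq1/\sqrt D$ and adjust
$\xi$ so that $\theta=\pi/(4m+2)$. Then
\begin{equation}\label{circuit}
(CZ_\Omega C^\dag Z_0)^mC\ket\chi\ket\Omega=\ket Y.
\end{equation}
Eve reads the register and guesses $\ket{\phi_r}$. In this way
$2m+1\leq\pi\sqrt D/2+2$ QND couplings saturate the trade-off with certainty.
Only the state $\ket\Omega$ and the reflection about it change along the
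curve. If the circuit is placed between a uniformly random $U^{\otimes N}$ and
its inverse, and the guess is rotated back as well, the fidelities are the
same for every $\ket\psi$.

The single-copy measurement has been demonstrated with photons
\cite{Sciarrino}, and the smallest extensions of it need few resources. For
two qubits the states $\ket{\phi_r}$ can be the vertices of a regular
tetrahedron on the Bloch sphere, and for three qubits those of an octahedron,
with equal weights. In both cases $D\leq4$, so $\theta=\pi/6$ is allowed and
three couplings suffice.

Several consequences and questions deserve mention. First, completeness
entered the proof of (\ref{main}) only through the normalization of the
weights $w_r$. For a probabilistic operation the same normalization results
from dividing Eqs.~(\ref{Fdef}) and (\ref{Gdef}) by the mean probability of
success. Discarding inconclusive outcomes, as in the unambiguous
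discrimination considered in Ref.~\cite{MistaFilip}, therefore cannot improve
the trade-off for any $N$. Second, the proof needed no information about the
$c_s$ beyond their signs. It thus also covers any mixture of tests with
different $k$. Third, we have not minimized the number of couplings. Our
circuit uses $O(\sqrt N)$ of them for qubits, but for large $N$ and $d$ it is
not efficient. Finally, we have not treated mixed states or coherent states of
light \cite{Mista}, and a closed estimate like (\ref{closed}) for $k>1$
remains to be found.

In conclusion, the fidelity trade-off for any number of copies of a pure
qu$d$it state is given by the largest eigenvalue of a single small matrix. In
the standard case it is described within a factor of two by the formula
(\ref{Phi}). The optimal Kraus operators for $M=N$ are still of the
non-demolition type, but for more than one copy they cannot be assembled into
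a QND measurement in a classically chosen basis. A coherent choice of the
basis removes this obstacle.

\end{document}
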